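\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\tL}{\widetilde L}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}

\title{Howe Pairs in Tensor Powers of the Symplectic\\ Affine Vertex Algebra of Level $-1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertex algebra $L_{C_\ell^{(1)}}(-\frac12\Lambda_0)^{\otimes m}$ contains a diagonal affine subalgebra of level $-m/2$. Its commutant is an orbifold of an affine vertex algebra of $\mathfrak{so}_m$, equal to $M(1)^+$ when $m=2$. We prove that these two subalgebras are commutants of each other if and only if $m\le\ell$ or $m>2\ell$. For $m\le \ell$ we determine the commutant of the $\mathfrak{so}_m$-currents in the Weyl vertex algebra and show that all multiplicity spaces are highest weight modules. For $\ell<m\le2\ell$ we construct invariants which are not generated by the symplectic currents.
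\end{abstract}

\section{Introduction}

Commutants are one of the main sources of new vertex algebras. Two subalgebras of a vertex algebra form a \emph{Howe pair} if each is the commutant of the other. When the subalgebras do not act semisimply, it is usually hard to decide whether they do.

In this paper we settle this question for the affine version of the dual pair $(\mathrm{Sp}_{2\ell},\mathrm O_m)$. The Weyl vertex algebra $M=M_{\ell m}$ contains commuting affine vertex algebras $\tL_1$, of $\mathfrak{sp}_{2\ell}$ at level $-m/2$, and $\tL_2$, of $\mathfrak{so}_m$ at level $-2\ell$. Its fixed points under the diagonal subgroup $\Gamma=\{\pm1\}^m$ of $\mathrm O_m$ are
\[
M^\Gamma=L_{C_\ell^{(1)}}(-\tfrac12\Lambda_0)^{\otimes m}.
\]
Put $C=\Com(\tL_2,M)=C^+\oplus C^-$, where $\mathrm O_m$ acts trivially on $C^+$ and by the determinant on $C^-$.

Adamovi\'c and Per\v se \cite{AP} studied the case $m=2$. They proved that $\Com(\tL_1,M^\Gamma)\cong M(1)^+$, and they decomposed $L_{A_{2\ell-1}^{(1)}}(-\Lambda_0)$ into two $C_\ell^{(1)}$-modules. Adamovi\'c, Lin and Yang \cite{ALY} recently obtained the full duality between $L_{C_\ell^{(1)}}(-\Lambda_0)$ and $M(1)^+$ for $\ell\ge2$. The case $(\ell,m)=(1,2)$ behaves differently, as one sees from Creutzig's decomposition of $M_2$ (cf.~\cite{ADS}). Further special cases appear in \cite{AKMPP}.

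For general $m$, Linshaw and Song \cite{LS1,LS2} showed that $\Com(\tL_1,M)=\tL_2$. In the other direction, Linshaw, Schwarz and Song \cite{LSS} proved that $C=\tL_1$ for $m>2\ell$. The range $m\le2\ell$ is left open in \cite{LSS,LS2}, because there the classical invariants of arc spaces do not all lift to $M$.

We treat this remaining range. Together with \cite{LSS}, our results give the following table:
\[
\begin{array}{c|c|c}
 & C^+ & C^-\\ \hline
m\le\ell & =\tL_1 & \text{a highest weight module, generated by a determinant}\\
\ell<m\le2\ell & \ne\tL_1 & \ne0\\
m>2\ell & =\tL_1 & 0
\end{array}
\]
The first two rows are Theorems \ref{thm:stable} and \ref{thm:middle}. The first row extends the decomposition of \cite{AP} from $m=2$ to all $m\le\ell$. As a consequence (Theorem \ref{thm:main}),
\[
\Com\big(\Com(\tL_1,M^\Gamma),M^\Gamma\big)=\tL_1
\quad\Longleftrightarrow\quad m\le\ell\ \text{ or }\ m>2\ell .
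\]

For $m\le\ell$ we pass from invariants to coinvariants. These are controlled by the jet schemes of the zero fibre of the moment map, and we use Musta\c t\u a's theorem in the way Eisenbud and Frenkel did in the appendix to \cite{Mu}. For $\ell<m\le2\ell$ we embed the fusion powers of the vector representation of $\mathfrak{so}_m$ into sums of copies of $M$, and we count invariants. The extra invariants exist because the complete contractions of $2\ell+2$ vectors are linearly independent for $\mathrm O_m$ but not for $\mathrm{Sp}_{2\ell}$. In this range we obtain lower bounds for the size of $C^\pm$. We do not determine a generating set of $C$.

\section{Preliminaries}

Let $E$ be a symplectic space of dimension $2\ell$ and $F$ an orthogonal space of dimension $m$, where $\ell,m\geq 1$. We equip $\g_1=\mathfrak{sp}(E)$ with the form $\operatorname{tr}(xy)$ and $\g_2=\mathfrak{so}(F)$ with the form $\frac12\operatorname{tr}(xy)$. Write $x(n)=x\otimes t^n$ and $\uu_i^\pm=\g_i\otimes t^{\pm1}\C[t^{\pm1}]$. For a graded module $Y$, we denote by $\overline Y$ the product of its weight spaces.

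We use the following facts from classical invariant theory (cf.~\cite{GW}). Let $S_\lambda$ be the Schur functor of a partition $\lambda$. The traceless part $E_\lambda$ of $S_\lambda E$ is irreducible if $\lambda$ has at most $\ell$ rows. The traceless part $F_\lambda$ of $S_\lambda F$ is irreducible if the first two columns satisfy $\lambda_1'+\lambda_2'\le m$, and is zero otherwise. The nonzero $F_\lambda$ are the distinct irreducible $\mathrm O(F)$-modules. We write $\varepsilon_+=F_\emptyset$ and $\varepsilon_-=F_{(1^m)}=\det$. The invariants in $E^{\otimes2n}$ and in $F^{\otimes2n}$ are spanned by $(2n-1)!!$ complete contractions. These are linearly independent exactly when $n\le\ell$, respectively $n\le m$. Hence
\begin{equation}\label{eq:count}
\dim(E^{\otimes(2\ell+2)})^{\mathrm{Sp}(E)}<(2\ell+1)!!=\dim(F^{\otimes(2\ell+2)})^{\mathrm O(F)}\qquad\text{for }m>\ell .
\end{equation}

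We also need three general theorems.
\begin{itemize}
\item (Kempf \cite{Ke}.) Let $G$ be reductive, $P$ a parabolic subgroup, and $D_0$ a completely reducible $P$-submodule of a $G$-module. If $G\times_PD_0\to GD_0$ is birational, then $GD_0$ has rational singularities.
\item (Musta\c t\u a \cite{Mu}.) If a variety $Z$ is a local complete intersection with rational singularities, then every jet scheme $J_nZ$ is reduced and irreducible, of dimension $(n+1)\dim Z$.
\item (Huang \cite{Hu}.) The $C_1$-cofinite grading-restricted generalized modules of a vertex operator algebra $V$ form a braided monoidal category with unit $V$ and twist $e^{2\pi iL(0)}$. The product $\boxtimes$ is universal for $P(1)$-intertwining maps.
\end{itemize}
Huang's theorem is used only in Section \ref{sec:dual}.

\section{Weyl vertex algebras and the pair $(\mathfrak{sp}_{2\ell},\mathfrak{so}_m)$}

The Weyl vertex algebra $M$ is generated from the vacuum $\mathbf 1$ by operators $a(s)$, where $a\in E\otimes F$ and $s\in\frac12+\mathbb Z$. They satisfy
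\[
[a(s),b(s')]=\langle a,b\rangle\delta_{s+s',0},\qquad a(s)\mathbf 1=0\quad(s>0).
\]
The quadratic fields define commuting actions of $\hat\g_1$ at level $-m/2$ and of $\hat\g_2$ at level $-2\ell$, with $[x(n),a(s)]=(xa)(n+s)$. They generate the subalgebras $\tL_1$ and $\tL_2$. Put
\[
N=2\ell+2-m .
\]
The shifted levels $k+h^\vee$ are $\kappa_1=N/2$ and $\kappa_2=-N$. For $N\ne0$ the embedding of $\tL_1\otimes\tL_2$ is conformal (cf.~\cite{AKMPP,LS2}). Thus $L(0)=L_1(0)+L_2(0)$, where
\begin{equation}\label{eq:sug}
L_i(0)=\frac1{2\kappa_i}\Big(\Omega_i+2\sum_{n>0}\sum_j x_j(-n)x^j(n)\Big).
\end{equation}
Here $\{x_j\}$, $\{x^j\}$ are dual bases of $\g_i$, and $\Omega_i$ is the Casimir operator. On $E_\lambda$, the operator $\Omega_1/2\kappa_1$ acts by
\begin{equation}\label{eq:delta}
\Delta_\lambda=\frac1{2N}\sum_i\lambda_i(\lambda_i+2\ell+2-2i).
\end{equation}
The anti-automorphism $a(s)\mapsto\sqrt{-1}\,a(-s)$ gives a nondegenerate graded bilinear form on $M$. This form is $\mathrm{Sp}(E)\times\mathrm O(F)$-invariant, and $x(n)$ is adjoint to $-x(-n)$.

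Let $D=\Hom(F,E)\cong(E\otimes F)^*$. As a vector space, $M$ is the polynomial ring $\C[J_\infty D]$ in the variables $a(-k-\frac12)$, $k\ge0$. We give this variable \emph{degree} $1$ and \emph{depth} $k$. The symbol of a vector is its component of top degree.

Let $\nu\colon D\to\g_1^*$ and $\mu\colon D\to\g_2^*$ be the moment maps. Up to scalars, the components of $\mu(w)$ are $\langle wf_i,wf_j\rangle$, $i<j$, for a basis $\{f_i\}$ of $F$. The map $\mu$ is a submersion at injective $w$, and $\nu$ is a submersion at surjective $w$. For $x\in\g_2$, let $\mu_{x,k}$ be the coefficient of $t^k$ in $\mu(w(t))(x)$. Define $\nu_{x,k}$ for $x\in \g_1$ in the same way. Submersions induce dominant maps on jets, so
\begin{equation}\label{eq:indep}
\text{the }\mu_{x_j,k}\text{ are algebraically independent if }m\le2\ell,\text{ and the }\nu_{x_j,k}\text{ if }m\ge2\ell .
\end{equation}
The next lemma is read off from the quadratic formula for the currents.

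\begin{lemma}\label{lem:lead}
For $n\ge1$ and $x\in\g_2$, the operator $x(-n)$ is the sum of multiplication by $\mu_{x,n-1}$ and an operator which preserves degree and raises depth by $n$. The same holds for $\g_1$ and $\nu$. For $n\ge0$, the operator $x(n)$ preserves the degree filtration, and it acts on $\gr M=\C[J_\infty D]$ as the vector field of $xt^n$.
\end{lemma}

The following results are known.

\begin{theorem}[\cite{LS1,LS2,LSS}]\label{thm:known}
For all $\ell$ and $m$ we have $\Com(\tL_1,M)=\tL_2$. For $m>2\ell$ we have $\Com(\tL_2,M)=\tL_1$.
\end{theorem}

\section{Commutant of $\tL_2$ in the case $m\le\ell$}

In this section $m\le\ell$. Let $Z=\mu^{-1}(0)$ be the scheme-theoretic fibre, and let $Q=M/\uu_2^-M$, with the filtration induced by degree.

\begin{lemma}\label{lem:jets}
We have $\gr Q=\C[J_\infty Z]$ and $\C[J_\infty Z]^{\uu_1^+}=\C[Z]$.
\end{lemma}

\begin{proof}
The points of $Z$ are the maps with isotropic image. So $Z_{\rm red}$ is the birational image of the bundle $\Hom(F,\mathcal S)$, where $\mathcal S$ is the tautological bundle on the Grassmannian of isotropic $m$-planes in $E$. It is irreducible of dimension $2\ell m-\binom m2$, and it has rational singularities by Kempf's theorem. Hence $Z$ is a complete intersection. It is smooth along the dense set $Z^\circ$ of injective maps, so it is reduced.

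By Musta\c t\u a's theorem, the $\mu_{x_j,k}$ form a regular sequence and all $J_nZ$ are integral. Let $R$ be a homogeneous complement to the ideal generated by the $\mu_{x_j,k}$. Then $\C[J_\infty D]=\C[\mu_{x_j,k}]\otimes R$. By Lemma \ref{lem:lead} and the PBW theorem, $U(\uu_2^-)\otimes R\to M$ is a filtered isomorphism. This gives the first claim.

By Witt's theorem, $Z^\circ$ is a single $\mathrm{Sp}(E)$-orbit. The orbit map is smooth, so the kernel of $J_n\mathrm{Sp}(E)\to\mathrm{Sp}(E)$ is transitive on the fibres of $J_nZ^\circ\to Z^\circ$. A $\uu_1^+$-invariant function $f$ on $J_nZ$ therefore satisfies $f(w(t))=f(w(0))$ on $J_nZ^\circ$. Since $J_nZ$ is integral, this holds everywhere. The truncation maps between the $J_nZ$ are dominant, and the second claim follows.
\end{proof}

\begin{proposition}\label{prop:sing}
As a graded $\mathrm{Sp}(E)\times\mathrm O(F)$-module, $Q^{\uu_1^+}$ embeds into
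\[
\bigoplus_{\lambda_1'+\lambda_2'\le m}E_\lambda\otimes F_\lambda ,
\]
where the summand indexed by $\lambda$ has conformal weight $|\lambda|/2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:jets}, the symbol of a nonzero vector in $Q^{\uu_1^+}$ of weight $r/2$ lies in $\C[Z]$. It therefore has degree exactly $r$. Passing from $\C[D]=\bigoplus S_\lambda E\otimes S_\lambda F$ to $\C[Z]$ kills the symplectic traces. So the symbol map embeds the weight $r/2$ part of $Q^{\uu_1^+}$ into
\[
\C[Z]_r=\bigoplus_{|\lambda|=r,\ \lambda_1'\le m}E_\lambda\otimes S_\lambda F .
\]
Let $E_\lambda\otimes F'$ be an irreducible component of the image, with $F'\subset S_\lambda F$. By \eqref{eq:sug}, $L_2(0)$ acts on $Q$ as $-\Omega_2/2N$, and $L_1(0)$ acts on this component as $\Delta_\lambda$. Hence $\Omega_2$ acts on $F'$ by
\[
2N\Delta_\lambda-Nr=\sum_i\lambda_i(\lambda_i+m-2i).
\]

On $F^{\otimes r}$ we have $\Omega_2=r(m-1)+\sum_{i\ne j}(p_{ij}-k_{ij})$. Here $p_{ij}$ is the transposition, and $k_{ij}$ is contraction in positions $i,j$ followed by insertion of the form. The sum $\sum_{i\ne j}p_{ij}$ acts on $S_\lambda F$ by $\sum_i\lambda_i(\lambda_i+1-2i)$. It follows that $\sum k_{ij}$ vanishes on $F'$. The $k_{ij}$ are positive semidefinite for the Hermitian form coming from a Euclidean real form of $F$. So $F'$ is traceless, that is, $F'=F_\lambda$.
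\end{proof}

\begin{theorem}\label{thm:stable}
Assume that $m\le\ell$. For every $\lambda$ with $\lambda_1'+\lambda_2'\le m$, the multiplicity space $\Hom_{\mathrm O(F)}(F_\lambda,M^{\uu_2^+})$ is a nonzero highest weight $\hat\g_1$-module. Its top component is $E_\lambda$, in conformal weight $|\lambda|/2$. In particular,
\[
C^+=\tL_1,\qquad C^-=U(\hat\g_1)\,\det\big((e_i\otimes f_j)(-\tfrac12)\big)_{i,j=1}^m\mathbf 1 ,
\]
where $e_1,\dots,e_m$ is a basis of an isotropic subspace of $E$.
\end{theorem}

\begin{proof}
Denote the multiplicity space by $Y$. The bilinear form identifies $M^{\uu_2^+}$ with the graded dual of $Q$. It therefore identifies $M^{\uu_2^+}/\uu_1^-M^{\uu_2^+}$ with the graded dual of $Q^{\uu_1^+}$. By Proposition \ref{prop:sing}, $Y/\uu_1^-Y$ is either zero or $E_\lambda$ in weight $|\lambda|/2$. So $Y$ is zero or a highest weight module of the stated type.

Let $E'\subset E$ be Lagrangian. All polynomials in the variables $(E'\otimes F)(-\frac12)$ are killed by $\uu_2^+$. They include $S_\lambda E'\otimes S_\lambda F$, so $Y\ne0$. The last assertion is the case $F_\lambda=\varepsilon_\pm$.
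\end{proof}

\section{Fusion powers of $E$ and $F$ in the Weyl vertex algebra}

In this section $m\le2\ell$, so $N\ge2$. We first recall the fusion product of Kazhdan and Lusztig \cite{KL} in the form we need.

Let $(\g,S)$ be $(\g_1,E)$ or $(\g_2,F)$, at the level fixed above, and drop the index. Grade $U=U(\uu^-)$ by giving $x(-n)$ weight $n$. All modules carry a compatible action of $\mathrm{Sp}(E)$, respectively $\mathrm O(F)$. Call a smooth $\hat\g$-module $W$ \emph{standard} if it is a sum of finite-dimensional generalized eigenspaces of the Sugawara operator $L(0)$, and is $U$-free of finite rank.

For standard $W$, let $W_S=S\otimes W$ with the action
\[
x(n)(s\otimes w)=xs\otimes w+s\otimes x(n)w .
\]
Filtering by weight in $W$ shows that the products of a basis of $S$ with a homogeneous $U$-basis of $W$ form a $U$-basis of $W_S$. Let $\widehat W_S=\varprojlim W_S/U_{\ge d}W_S$. The action of $\hat\g$ extends continuously to $\widehat W_S$, and the continuous dual of $\widehat W_S$ is a smooth module. So \eqref{eq:sug} converges on $\widehat W_S$ and satisfies $[L(0),x(n)]=-nx(n)$. This operator preserves the filtration, and it acts on the $d$-th quotient
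\begin{equation}\label{eq:tri}
U_d\otimes(W_S/\uu^-W_S)\qquad\text{as}\qquad d+1\otimes\Omega/2\kappa .
\end{equation}
Hence $\widehat W_S$ is the product of finite-dimensional generalized eigenspaces of $L(0)$. Denote their direct sum by $S*W$. Generalized eigenvectors lifting a basis of $W_S/\uu^-W_S$ form a $U$-basis of $S*W$. So $S*W$ is standard, with coinvariants $S\otimes(W/\uu^-W)$.

Let $Y$ be a module with finite-dimensional generalized weight spaces and weights bounded below. Every $\hat\g$-map $W_S\to\overline Y$ is continuous, so
\begin{equation}\label{eq:univ}
\Hom_{\hat\g}(W_S,\overline Y)=\Hom_{\hat\g}(S*W,Y).
\end{equation}

Let $P_0$ and $T_0$ be the universal affine vertex algebras of $\g_1$ and $\g_2$. Put
\[
P_r=E*P_{r-1},\qquad T_r=F*T_{r-1}.
\]
Their coinvariants are $E^{\otimes r}$ and $F^{\otimes r}$.

\begin{lemma}\label{lem:inv}
We have $\dim\Hom_{\mathrm O(F)}(\varepsilon_\pm,T_r^{\g_2[t]})\ge\dim\Hom_{\mathrm O(F)}(\varepsilon_\pm,F^{\otimes r})$.
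\end{lemma}

\begin{proof}
Repeat the construction of $T_r$ over $\mathcal O=\C[[\hbar]]$, at level $-2\ell+\hbar$. At each step, the quotients by $U_{\ge d}$ are free $\mathcal O$-modules of finite rank. By Hensel's lemma they split according to the eigenvalues of $L(0)$ modulo $\hbar$, and each summand stabilizes as $d\to\infty$. We obtain a module $T_{r,\mathcal O}$ which is free over $\mathcal O\otimes U$, has coinvariants $\mathcal O\otimes F^{\otimes r}$, and reduces to $T_r$ modulo $\hbar$.

By \eqref{eq:tri}, the eigenvalues of $L(0)$ on $T_{r,\mathcal O}$ are
\[
d+\frac{c}{2(\hbar-N)},
\]
where $d\ge0$ and $c$ is an eigenvalue of $\Omega_2$ on $F^{\otimes r}$. Such an eigenvalue is constant in $\hbar$ only if $c=0$, which happens only on $\mathrm{SO}(F)$-invariants. So no negative integer is an eigenvalue, and the generalized kernel $K$ of $L(0)$ is isomorphic to $\mathcal O\otimes(F^{\otimes r})^{\mathrm{SO}(F)}$ as an $\mathrm O(F)$-module. It follows that $\g_2[t]K=0$. Since $K$ is a saturated $\mathcal O$-submodule, $K/\hbar K$ embeds into $T_r^{\g_2[t]}$.
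\end{proof}

Next we define maps
\[
\varphi_r\colon P_r\otimes T_r\to M
\]
which commute with $\hat\g_1$, $\hat\g_2$ and $\mathrm O(F)$. Let $\varphi_0$ be the natural map. Given $\varphi_{r-1}$, the formula
\begin{equation}\label{eq:phi}
(e\otimes p)\otimes(f\otimes\tau)\longmapsto\sum_s(e\otimes f)(s)\,\varphi_{r-1}(p\otimes\tau)
\end{equation}
defines an equivariant map $(P_{r-1})_E\otimes(T_{r-1})_F\to\overline M$. It extends continuously to the completions. Since $L(0)=L_1(0)+L_2(0)$, the extension sends $P_r\otimes T_r$ into $M$. This defines $\varphi_r$.

\begin{lemma}\label{lem:inj}
If $\tau\in T_r$ and $\varphi_r(P_r\otimes\tau)=0$, then $\tau=0$.
\end{lemma}

\begin{proof}
Let $\pi\colon\overline M\to\C[[D]]$ be the projection onto depth $0$. It sends vectors of weight $h$ to homogeneous polynomials of degree $2h$. We first prove the following statement by induction on $r$.

\smallskip\noindent
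$(*)$ \emph{For a homogeneous $U$-basis $\tau_1,\dots,\tau_\rho$ of $T_r$, there are homogeneous $p_1,\dots,p_\rho\in P_r$ with $\det\big(\pi\varphi_r(p_i\otimes\tau_j)\big)\ne0$.}
\smallskip

For $r=0$ this is clear. Take $p_i$ and $\tau_j$ as in $(*)$ for $r-1$. Since $m\le2\ell$, we can choose linearly independent $e_1,\dots,e_m\in E$. Apply $\pi$ to \eqref{eq:phi}, with rows indexed by $e_\alpha\otimes p_i$ and columns by $f_\beta\otimes\tau_j$. The entry is
\[
(e_\alpha\otimes f_\beta)(-\tfrac12)\cdot\pi\varphi_{r-1}(p_i\otimes\tau_j)+\big(\text{terms of degree less than }2\wt p_i+2\wt\tau_j+1\big).
\]
The top-degree part of the determinant of this matrix is
\[
\det\big((e_\alpha\otimes f_\beta)(-\tfrac12)\big)^{\rho}\cdot\det\big(\pi\varphi_{r-1}(p_i\otimes\tau_j)\big)^m\ne0 .
\]

By Lemma \ref{lem:lead}, $\pi(x(-1)v)=\mu_{x,0}\,\pi(v)$ and $\pi(x(-n)v)=0$ for $x\in\g_2$ and $n\ge2$. A homogeneous $U$-basis of $T_r$ is obtained from the $f_\beta\otimes\tau_j$ by a matrix over $\prod_dU_d$ with invertible constant term. Passing to this basis therefore multiplies our matrix by an invertible matrix over $\C[[D]]$. Finally, each $e_\alpha\otimes p_i$ is a convergent sum of homogeneous vectors of $P_r$. By multilinearity and continuity, some choice of homogeneous components has nonzero determinant. This proves $(*)$.

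Now let $\tau=\sum_ju_j\tau_j\ne0$, with $u_j\in U$. Assign depth $\sum(n_i-1)$ to a PBW monomial $\prod x_i(-n_i)$, and let $k$ be the least depth occurring in the $u_j$. In the depth $k$ part of $u_j$, replace each $x(-n)$ by $\mu_{x,n-1}$, and call the result $\bar u_j$. By \eqref{eq:indep}, some $\bar u_j$ is nonzero. By Lemma \ref{lem:lead}, the depth $k$ part of $\varphi_r(p_i\otimes\tau)$ is
\[
\sum_j\bar u_j\cdot\pi\varphi_r(p_i\otimes\tau_j).
\]
By $(*)$, this is nonzero for some $i$.
\end{proof}

If $\tau\in T_r^{\g_2[t]}$ has type $\varepsilon_\pm$, then $p\mapsto\varphi_r(p\otimes\tau)$ is a $\hat\g_1$-map $P_r\to C^\pm$. Lemmas \ref{lem:inv} and \ref{lem:inj} now give:

\begin{proposition}\label{prop:lower}
For $m\le2\ell$ and all $r\ge0$ we have
\[
\dim\Hom_{\hat\g_1}(P_r,C^\pm)\ge\dim\Hom_{\mathrm O(F)}(\varepsilon_\pm,F^{\otimes r}).
\]
\end{proposition}

\section{Self-duality of the Weyl module with top component $E$}\label{sec:dual}

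In this section $\ell\ge2$ and $N\ge3$. We work in Huang's category for $V=P_0$, and we suppress associativity and unit isomorphisms. Standard modules and their quotients belong to this category.

The module $X=P_1$ is the Weyl module induced from $E$. A $P(1)$-intertwining map $X\otimes W\to\overline Y$ is a linear map satisfying the Jacobi identity for the currents, that is, for $\g_1\otimes\C[t^{\pm1},(t-1)^{-1}]$. Since $X$ is induced, restriction to $E\otimes W$ identifies such maps with $\hat\g_1$-maps $W_E\to\overline Y$ (cf.~\cite{KL,Zh}). By \eqref{eq:univ},
\[
X\boxtimes W=E*W\quad\text{for standard }W,\qquad\text{and so}\qquad P_r=X\boxtimes P_{r-1}.
\]
The universal property also shows that $X\boxtimes-$ preserves surjections.

The module $P_2=X\boxtimes X$ is $U$-free on $\C\oplus E_{(1,1)}\oplus E_{(2)}$. By \eqref{eq:delta}, these three spaces have weights
\[
0<\frac{2\ell}N<\frac{2\ell+2}N .
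\]
The vector of weight $0$ gives an embedding $\iota\colon V\to X\boxtimes X$. The proof of the next lemma is the skein calculation familiar from Birman--Murakami--Wenzl algebras (cf.~\cite{TW}). For $\mathfrak{sl}_2$ at admissible levels, self-duality of $X$ is due to McRae and Yang \cite{MY}.

\begin{lemma}\label{lem:zigzag}
There is a morphism $\epsilon\colon X\boxtimes X\to V$ such that $\zeta=(\epsilon\boxtimes1)(1\boxtimes\iota)\in\operatorname{End}X=\C$ is nonzero.
\end{lemma}

\begin{proof}
Let $P'\subset P_2$ be generated by the vectors of weight at most $2\ell/N$. Every endomorphism of $P_2$ preserves the filtration $\iota(V)\subset P'\subset P_2$, whose factors are Weyl modules. The braiding $\sigma$ acts on these factors by scalars $\vartheta,\alpha_1,\alpha_2$. The top weight of $X$ is $(2\ell+1)/2N$, so the balancing equation gives
\[
\{\alpha_1^2,\alpha_2^2\}=\{e^{-2\pi i/N},e^{2\pi i/N}\}.
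\]
Put $\eta=\alpha_1\alpha_2$ and $\delta=\alpha_1+\alpha_2$. Then $\eta^2=1$. Since $N\ge3$, we also have $\delta\ne0$ and $\alpha_j^4\ne1$. The operator $(\sigma-\alpha_1)(\sigma-\alpha_2)$ maps $P_2$ into $\iota(V)$. So we can define $\epsilon$ by
\begin{equation}\label{eq:skein}
\sigma+\eta\sigma^{-1}-\delta=\iota\epsilon .
\end{equation}

Let $\sigma_1=\sigma\boxtimes1$, $\sigma_2=1\boxtimes\sigma$, $\iota_1=\iota\boxtimes1$ and $\iota_2=1\boxtimes\iota$. The map $\iota_2\colon E*V\to E*P_2$ is injective on coinvariants, hence nonzero. The hexagon axioms and naturality give
\begin{equation}\label{eq:hex}
\sigma_2\sigma_1\iota_2=\iota_1,\qquad\sigma_1\sigma_2\iota_1=\iota_2 .
\end{equation}
Put $\zeta'=(1\boxtimes\epsilon)\iota_1\in\C$. From \eqref{eq:skein} we get
\begin{equation}\label{eq:two}
(\sigma_1+\eta\sigma_1^{-1}-\delta)\iota_2=\zeta\iota_1,\qquad(\sigma_2+\eta\sigma_2^{-1}-\delta)\iota_1=\zeta'\iota_2 .
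\end{equation}
By \eqref{eq:hex}, $\sigma_1^{\pm1}\iota_2=\sigma_2^{\mp1}\iota_1$. Subtracting $\eta$ times the second equation of \eqref{eq:two} from the first gives
\[
(\eta\delta-\zeta)\,\iota_1=(\delta-\eta\zeta')\,\iota_2 .
\]

Suppose that $\zeta=0$. Then $\iota_1$ and $\iota_2$ span the same line. Since $\sigma_j\iota_j=\vartheta\iota_j$, both $\sigma_1$ and $\sigma_2$ act on this line by $\vartheta$. Now \eqref{eq:hex} gives $\vartheta^4=1$, while the first equation of \eqref{eq:two} gives $\vartheta\in\{\alpha_1,\alpha_2\}$. This contradicts $\alpha_j^4\ne1$.
\end{proof}

\begin{proposition}\label{prop:upper}
For $\ell\ge2$, $N\ge3$ and all $r\ge0$ we have
\[
\dim\Hom_{\hat\g_1}(P_r,\tL_1)\le\dim(E^{\otimes r})^{\mathrm{Sp}(E)} .
\]
\end{proposition}

\begin{proof}
For $g\colon X\boxtimes W\to Y$, put $g^\flat=(1\boxtimes g)(\iota\boxtimes1)\colon W\to X\boxtimes Y$. Then $(\epsilon\boxtimes1)(1\boxtimes g^\flat)=\zeta g$, so $g\mapsto g^\flat$ is injective. Applying this $r$ times, we obtain an embedding
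\[
\Hom(P_r,\tL_1)\hookrightarrow\Hom(V,Y_r),\qquad Y_r=X\boxtimes(\cdots\boxtimes(X\boxtimes\tL_1)).
\]
A map $V\to Y_r$ is determined by a vector of weight $0$. Since $\tL_1$ is a quotient of $V$, the module $Y_r$ is a quotient of $P_r$. Finally, $P_r$ is $U$-free on $E^{\otimes r}$, and $\Delta_\lambda>0$ for $\lambda\ne\emptyset$. So the weight $0$ space of $P_r$ has dimension $\dim(E^{\otimes r})^{\mathrm{Sp}(E)}$.
\end{proof}

\section{Commutant of $\tL_2$ in the case $\ell<m\le2\ell$}

\begin{theorem}\label{thm:middle}
Assume that $\ell<m\le2\ell$. Then $C^-\ne0$ and $C^+\ne\tL_1$.
\end{theorem}

\begin{proof}
The module $\varepsilon_-$ occurs in $F^{\otimes m}$. So Proposition \ref{prop:lower} with $r=m$ gives $C^-\ne0$.

First let $m<2\ell$. Then $\ell\ge2$ and $N\ge3$. By Propositions \ref{prop:lower} and \ref{prop:upper} and relation \eqref{eq:count},
\[
\dim\Hom(P_{2\ell+2},\tL_1)<(2\ell+1)!!\le\dim\Hom(P_{2\ell+2},C^+).
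\]
Thus $C^+\ne\tL_1$.

Now let $m=2\ell$, and suppose that $C^+=\tL_1$. By \eqref{eq:indep}, Lemma \ref{lem:lead} and the PBW theorem, $\gr\tL_1$ is the polynomial ring $B=\C[\nu_{x_j,k}]$. It is stable under the derivation $\partial$ induced by $L(-1)$. Let $f$ be the symbol of a nonzero vector $u\in C^-$. The normally ordered square of $L(-1)^ku$ lies in $C^+$. Hence
\[
s_k=(\partial^kf)^2\in B\setminus\{0\}\qquad\text{for all }k\ge0 .
\]
The ring $B$ consists of $\mathrm O(F)$-invariants, so $f\notin B$, and $s_0$ is not a square in $B$. Choose an irreducible $b\in B$ whose multiplicity $v(s_0)$ in $s_0$ is odd.

Let $k$ be maximal such that $b$ involves some $\nu_{x_j,k}$. The coefficient of $\nu_{x_j,k+1}$ in $\partial b$ is a nonzero multiple of $\partial b/\partial\nu_{x_j,k}$, so $b$ does not divide $\partial b$. Therefore $v(\partial s)=v(s)-1$ whenever $v(s)>0$. The identity $4s_ns_{n+1}=(\partial s_n)^2$ now gives $v(s_n)=v(s_0)-2n$ for all $n$, by induction. This is negative for large $n$, a contradiction.
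\end{proof}

\section{Howe pairs in $L_{C_\ell^{(1)}}(-\frac12\Lambda_0)^{\otimes m}$}

Choose the basis $f_1,\dots,f_m$ of $F$ to be orthonormal, and let $\Gamma\subset\mathrm O(F)$ be the group of sign changes. Then $M=M_\ell^{\otimes m}$, and the even part of $M_\ell$ is $L_{C_\ell^{(1)}}(-\frac12\Lambda_0)$ by \cite{FF}. Thus $M^\Gamma=L_{C_\ell^{(1)}}(-\frac12\Lambda_0)^{\otimes m}$, with $\tL_1$ embedded diagonally.

\begin{proposition}\label{prop:double}
We have $\Com(\tL_1,M^\Gamma)=\tL_2^\Gamma$ and $\Com(\tL_2^\Gamma,M^\Gamma)=C^+$.
\end{proposition}

\begin{proof}
The first equality follows from Theorem \ref{thm:known}. For $i<j$, the current of rotations in the plane of $f_i,f_j$ generates a Heisenberg vertex algebra of nonzero level. The group $\Gamma$ acts on this current by signs, so the corresponding Virasoro vector $\omega_{ij}$ lies in $\tL_2^\Gamma$. A vector killed by the translation operator of $\omega_{ij}$ commutes with the whole Heisenberg algebra (cf.~\cite{FZ}). These currents span $\g_2$, so $\Com(\tL_2^\Gamma,M)=C$. Since $\Gamma$ contains a reflection, $C^\Gamma=C^+$.
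\end{proof}

For $m=2$, the algebra $\tL_2^\Gamma$ is $M(1)^+$, and the first equality is the coset theorem of \cite{AP}. Combining Proposition \ref{prop:double} with Theorems \ref{thm:known}, \ref{thm:stable} and \ref{thm:middle}, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $\ell,m\ge1$.
\begin{enumerate}
\item[(1)] The subalgebras $\tL_1$ and $\tL_2^\Gamma$ form a Howe pair in $L_{C_\ell^{(1)}}(-\frac12\Lambda_0)^{\otimes m}$ if and only if $m\le\ell$ or $m>2\ell$.
\item[(2)] The subalgebras $\tL_1$ and $\tL_2$ form a Howe pair in the Weyl vertex algebra $M_{\ell m}$ if and only if $m>2\ell$.
\end{enumerate}
\end{theorem}

\end{document}
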